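# A pathwise proof of the Taylor expansion theorem for stochastic partial differential equations with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mild solution of a parabolic stochastic partial differential equation (SPDE) with additive noise has Taylor expansions of every order, indexed by woods of labeled trees. This was shown by Jentzen and Kloeden in 2010. Here their theorem is given a shorter proof, with the same assumptions and the same orders. The term belonging to a tree is linear in the operator at each of its nodes. Additivity yields the expansion. Homogeneity yields its order, because after a normalization all the operators preserve one set of paths. The remainder is thus bounded path by path, and no moment of an iterated integral has to be propagated through a tree. The proof also places the supremum over time inside the expectation.

*AMS subject classifications.* 35K90, 41A58, 60H15, 65C30.

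*Key words and phrases.* Taylor expansions, stochastic partial differential equations, additive noise, stochastic trees, pathwise estimates.

## 1. Introduction

The order of a numerical scheme for a differential equation is usually found by comparing one step of the scheme with a Taylor expansion of the solution. For ordinary differential equations, the expansion comes from the chain rule, and its terms are indexed by rooted trees [3]. For stochastic ordinary differential equations (SODEs), the Itô formula takes over the role of the chain rule [12, 13].

This route is in general closed for a parabolic SPDE

$$
dU_t=[AU_t+F(U_t)]\,dt+B\,dW_t,\qquad U_0=u_0,\qquad t\in[0,T],\tag{1}
$$

whose solution need not be a semimartingale. Jentzen and Kloeden [10] started instead from the mild equation

$$
U_t=e^{At}u_0+\int_0^t e^{A(t-s)}F(U_s)\,ds+O_t,\qquad O_t:=\int_0^t e^{A(t-s)}B\,dW_s.\tag{2}
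$$

They expanded $F$ and substituted (2) into the result repeatedly, building on their pathwise expansions for random ordinary differential equations [9]. Their main theorem states that every expansion obtained in this way is exact and that the strong order of its remainder can be read off from a wood of trees. Multiplicative noise is treated in [8], and the monograph [11] covers both cases. Other expansions come from a mild Itô formula [5] and from stochastic B-series [2]; see [1, 4] for recent work on rough and Volterra equations.

The simplest proof of this theorem known to us is the original one. It bounds the moments of every tree by an induction on the number of nodes, carried out for all exponents $p$ at once. The induction starts from four cases, one of which uses the Burkholder–Davis–Gundy inequality. Each step applies Minkowski's integral inequality and then Hölder's inequality, which replaces $p$ by $np$ at a node with $n$ children.

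The proof in this article dispenses with these estimates, that is, with Lemmas 2–4 of [10]. We fix a sample path and a step size $h$, and collect the sizes of the basic terms in one scalar function $\rho\ge1$. We then divide the operator at each node by its expected power of $h$ and, if it is an integral operator, also by the time average $K$ of a power of $\rho$. The normalized operators preserve the set of paths with $|g|\le\rho$, by the triangle inequality alone. Hence the shape of a tree plays no part in its estimate: the divisors factor out, and their product gives the order. Probability enters afterward, in a single bound for the moments of $K$.

The expansions, the trees and the identity (6) below are taken from [10]. Reading a tree as a composition of multilinear operators is a classical idea (see [3], and [7] for evolution equations), pathwise arguments appear in [9], and the moment bounds in Section 6.3 are standard. To our knowledge, the new ingredient is the invariant set defined by $\rho$. It makes a pathwise argument possible without the loss of order caused by Hölder norms of the noise (see Section 5.2). No result of [10] is used in the proofs. In particular, we prove the a priori bound for the solution, which is stated there as a known fact.

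Section 2 lists the assumptions, and Section 3 introduces the integral operators. Trees, woods and the theorem follow in Section 4, and examples in Section 5. The proofs are collected in Section 6.

## 2. Assumptions

Let $T>0$, and let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a normal filtration $(\mathcal F_t)_{t\in[0,T]}$. Let $H$ and $V$ be separable real Hilbert spaces, let $W$ be a cylindrical Wiener process on $V$ with identity covariance, and let $B:V\to H$ be bounded and linear. We write $|\cdot|$ for the norm of $H$ and for operator norms, $|\cdot|_{\mathrm{HS}}$ for the Hilbert–Schmidt norm, and $|Z|_{L^p}:=(\mathbb E|Z|^p)^{1/p}$.

**Assumption 1** (Linear operator $A$). There are an orthonormal basis $(e_i)$ of $H$ and real numbers $\lambda_i$ with $\inf_i\lambda_i>-\infty$ such that $Av=-\sum_i\lambda_i\langle e_i,v\rangle e_i$ on the domain of all $v$ with $\sum_i\lambda_i^2\langle e_i,v\rangle^2<\infty$.

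**Assumption 2** (Drift term $F$). The map $F:H\to H$ has Fréchet derivatives of all orders, and $L_n:=\sup_{v\in H}|F^{(n)}(v)|<\infty$ for every $n\ge1$.

Choose $\kappa\ge0$ with $\mu:=\inf_i(\kappa+\lambda_i)>0$, and put $\Lambda:=\kappa-A$. (A supremum is printed in this place in [10], but the negative powers of $\Lambda$ used there require the infimum.) Note that $|e^{As}|\le e^{\kappa T}$ for $s\in[0,T]$.

**Assumption 3** (Stochastic convolution). For some $\gamma\in(0,1)$, $\delta\in(0,\frac12]$ and $C>0$,

$$
\int_0^T|\Lambda^\gamma e^{As}B|_{\mathrm{HS}}^2\,ds<\infty,\qquad \int_0^t|e^{As}B|_{\mathrm{HS}}^2\,ds\le Ct^{2\delta}\quad\text{for all }t\in[0,1].
$$

**Assumption 4** (Initial value $u_0$). The random variable $u_0$ is $\mathcal F_0$-measurable with values in $D(\Lambda^\gamma)$, and $|\Lambda^\gamma u_0|_{L^p}<\infty$ for every $p\in[1,\infty)$.

Under these assumptions, $O$ has a continuous version and (2) has a unique continuous adapted solution $U$ (see Section 6.3). We work with these versions, so that (2) holds for every $t$ along every sample path.

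## 3. Taylor expansions

### 3.1. Integral operators

Fix $t_0\in[0,T)$ and write $\Delta U_s:=U_s-U_{t_0}$ for $s\in[t_0,T]$. Two of the basic terms do not involve $F$:

$$
I^0_0(s):=(e^{A(s-t_0)}-\mathrm{Id})U_{t_0},\qquad I^0_2(s):=O_s-e^{A(s-t_0)}O_{t_0}=\int_{t_0}^se^{A(s-u)}B\,dW_u.\tag{3}
$$

The others are built from the Taylor coefficients and Taylor remainders of $F$. Set

$$
G^n_1(u):=\frac1{n!}F^{(n)}(U_{t_0})\quad(n\ge0),\qquad G^0_{1^*}(u):=F(U_u),
$$

$$
G^n_{1^*}(u):=\int_0^1F^{(n)}(U_{t_0}+r\Delta U_u)\frac{(1-r)^{n-1}}{(n-1)!}\,dr\quad(n\ge1).
$$

For $j\in\{1,1^*\}$, $n\ge0$ and continuous $H$-valued paths $g_1,\dots,g_n$, define

$$
I^n_j[g_1,\dots,g_n](s):=\int_{t_0}^se^{A(s-u)}G^n_j(u)\big(g_1(u),\dots,g_n(u)\big)\,du.\tag{4}
$$

For each sample path, $I^n_j$ is an $n$-linear map from continuous paths to continuous paths. A $0$-linear map is understood to be a path. These are the operators of [10, Section 3.1].

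### 3.2. Derivation of simple Taylor expansions

Subtracting $e^{A(s-t_0)}$ times equation (2) at time $t_0$ from equation (2) at time $s$ gives

$$
\Delta U=I^0_0+I^0_{1^*}+I^0_2.\tag{5}
$$

A starred operator can be expanded by the formula

$$
I^n_{1^*}[g_1,\dots,g_n]=I^n_1[g_1,\dots,g_n]+\sum_{a\in\{0,1^*,2\}}I^{n+1}_{1^*}[g_1,\dots,g_n,I^0_a],\qquad n\ge0,\tag{6}
$$

which is proved in Section 6.1. One application turns (5) into

$$
\Delta U=\big(I^0_0+I^0_1+I^0_2\big)+\big(I^1_{1^*}[I^0_0]+I^1_{1^*}[I^0_{1^*}]+I^1_{1^*}[I^0_2]\big).\tag{7}
$$

The first bracket is the exponential Euler approximation, and the second is its remainder. In the remainder, $I^0_0$ and $I^0_2$ occur only under a time integral. This remains so in all further expansions, and it is the reason why time averages of these two terms will suffice.

## 4. Taylor expansions of arbitrarily high order

### 4.1. Stochastic trees and woods

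A *tree* $\mathbf t=(\mathbf t',\mathbf t'')$ has nodes $1,\dots,l$ for some $l\ge1$. Node $1$ is the root, and every other node $k$ has a parent $\mathbf t'(k)<k$. Each node $k$ has a type $\mathbf t''(k)\in\{0,1,2,1^*\}$. A node of type $1^*$ is called *active*, and so is a tree containing such a node. A *wood* is a finite tuple of trees.

### 4.2. Construction of stochastic woods

The initial wood $\mathbf w_0$ consists of three trees with one node each, of types $0$, $1^*$ and $2$. Suppose that $k$ is an active node of the $i$th tree $\mathbf t_i$ of a wood $\mathbf w$. The wood $E_{(i,k)}\mathbf w$ is formed by two changes:

- In $\mathbf t_i$, the type of $k$ is changed to $1$.
- Three copies of the original $\mathbf t_i$ are appended to the wood. In each copy, $k$ receives a new child, which is numbered last and has type $0$, $1^*$ and $2$, respectively.

Let $\mathbf{SW}'$ be the set of woods reached from $\mathbf w_0$ by finitely many such steps, including $\mathbf w_0$ itself. By construction, every wood in $\mathbf{SW}'$ contains an active tree, and only nodes of type $1$ or $1^*$ have children. From now on, only trees from such woods are considered. In particular, the root of an active tree has type $1$ or $1^*$.

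### 4.3. Order of a tree

The *order* $\operatorname{ord}(\mathbf t)$ is a sum over the nodes of $\mathbf t$. A node of type $0$ contributes $\gamma$, a node of type $2$ contributes $\delta$, and every other node contributes $1$. The order $\operatorname{ord}(\mathbf w)$ of a wood is the least order of its active trees.

### 4.4. Trees and stochastic processes

Let $\mathbf t$ have $l$ nodes. If node $k$ has the children $c_1<\dots<c_n$, with $n\ge0$, place the $n$-linear map $J_k:=I^n_{\mathbf t''(k)}$ at this node. Evaluate the nodes in the order $k=l,\dots,1$ by

$$
X_k:=J_k[X_{c_1},\dots,X_{c_n}],\tag{8}
$$

and set $\Phi(\mathbf t):=X_1$. This is the recursion over subtrees in [10, Section 4.5], written node by node. For a wood $\mathbf w$, let $\Phi(\mathbf w)$ be the sum of $\Phi(\mathbf t)$ over all its trees, and let $\Psi(\mathbf w)$ be the sum over those that are not active.

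**Theorem 1.** *Suppose that Assumptions 1–4 hold, and let $\mathbf w\in\mathbf{SW}'$ and $p\in[1,\infty)$. There is a constant $C_p>0$ such that, for all $t_0\in[0,T)$ and $t\in[t_0,T]$,*

$$
U_t=U_{t_0}+\Phi(\mathbf w)(t)\tag{9}
$$

*and*

$$
\Big(\mathbb E\max_{t_0\le s\le t}\big|U_s-U_{t_0}-\Psi(\mathbf w)(s)\big|^p\Big)^{1/p}\le C_p\,(t-t_0)^{\operatorname{ord}(\mathbf w)}.\tag{10}
$$

*The constant depends on $p$, $\mathbf w$, $T$ and the data in Section 2, but not on $t_0$ or $t$.*

Keeping only $s=t$ in the maximum gives Theorem 1 of [10].

## 5. Examples

### 5.1. Space–time white noise

Let $H=V=L^2(0,1)$ and $B=\mathrm{Id}$, and let $A$ be the Dirichlet Laplacian. Since $\lambda_i=\pi^2i^2$, Assumption 3 holds with $\delta=\frac14$ and any $\gamma<\frac14$.

The wood $\mathbf w_1=E_{(2,1)}\mathbf w_0$ represents (7). Its active trees have orders $1+\gamma$, $2$ and $1+\delta$, so the exponential Euler approximation has local order $1+\gamma$. The wood $E_{(4,1)}\mathbf w_1$ adds the term $I^1_1[I^0_0]$ to the approximation and has order $1+\min(2\gamma,\delta)$. For $\gamma\ge\frac18$, this is exactly $\frac54$.

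### 5.2. Finite-dimensional SODEs

Let $H=V=\mathbb R$, $A=0$ and $B=1$. Then $\delta=\frac12$ and $I^0_2(s)=W_s-W_{t_0}$. By the law of the iterated logarithm, almost surely no finite $C(\omega)$ satisfies $|I^0_2(s)|\le C(\omega)(s-t_0)^{1/2}$ for all $s$. A pathwise proof based on Hölder norms would therefore have to lower $\delta$.

The function $\rho$ below contains $h^{-1/2}|W_s-W_{t_0}|$ instead, where $s-t_0\le h$ and $h$ is fixed. The moments of this quantity are bounded by those of a standard normal variable. The proof thus gives the Euler–Maruyama step its full local order $\frac32$.

## 6. Proofs

### 6.1. Proof of (6)

Fix $u$ and $v_1,\dots,v_n\in H$, and put $\varphi(r):=F^{(n)}(U_{t_0}+r\Delta U_u)(v_1,\dots,v_n)$. The fundamental theorem of calculus for $n=0$, and integration by parts for $n\ge1$, give

$$
\begin{aligned}
G^n_{1^*}(u)(v_1,\dots,v_n)&=\frac{\varphi(0)}{n!}+\int_0^1\varphi'(r)\frac{(1-r)^n}{n!}\,dr\\
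&=G^n_1(u)(v_1,\dots,v_n)+G^{n+1}_{1^*}(u)(v_1,\dots,v_n,\Delta U_u).
\end{aligned}
$$

Insert this into (4) and split $\Delta U$ by (5). ∎

### 6.2. Proof of Theorem 1

Both assertions are trivial for $t=t_0$, where all terms vanish. So let $h:=t-t_0>0$, fix a sample path, and regard all operators as acting on $C([t_0,t],H)$.

The recursion (8) makes sense for arbitrary multilinear maps $J_k$ with the right numbers of arguments. It has the following property.

**(L)** *The root value $X_1$ is linear in each $J_k$ separately.*

Indeed, $X_k$ is linear in $J_k$. One passes from $X_k$ to $X_1$ by applying the maps at the ancestors of $k$, each in one argument, and their other arguments do not involve $J_k$.

The first lemma uses the additivity in (L), and the second uses the homogeneity.

**Lemma 1.** *For every $\mathbf w\in\mathbf{SW}'$, we have $\Phi(\mathbf w)=\Delta U$.*

*Proof.* For $\mathbf w_0$, this is (5). Let $k$ be an active node, with $n$ children, of a tree $\mathbf t_i$ in $\mathbf w$. By (6), the map at $k$ is the sum of $I^n_1$ and the three maps $I^{n+1}_{1^*}[\,\cdot\,,\dots,\cdot\,,I^0_a]$. Placing the first at $k$ amounts to changing the type of $k$ to $1$. Placing one of the other three at $k$ amounts to giving $k$ a last child of type $a$. Hence (L) yields $\Phi(E_{(i,k)}\mathbf w)=\Phi(\mathbf w)$. ∎

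Now fix $\mathbf w\in\mathbf{SW}'$, and let $N$ be the largest number of nodes in one of its trees. Put $M:=e^{\kappa T}(1+|F(0)|+L_1+\dots+L_N)$ and

$$
\rho(s):=M\big(1+|U_{t_0}|+|U_s|\big)+\frac{|I^0_0(s)|}{h^\gamma}+\frac{|I^0_2(s)|}{h^\delta},\qquad K:=\frac1h\int_{t_0}^t\rho(s)^N\,ds.
$$

Then $\rho\ge1$ and $K\ge1$. We have $|G^n_j(u)|\le L_n$ for $n\ge1$, and $|F(v)|\le|F(0)|+L_1|v|$. Therefore

$$
|e^{A(s-u)}G^n_j(u)|\le\rho(u)\qquad\text{for }t_0\le u\le s\le t,\quad 0\le n<N,\quad j\in\{1,1^*\}.\tag{11}
$$

**Lemma 2.** *Every active tree $\mathbf t$ of $\mathbf w$ satisfies*

$$
\max_{t_0\le s\le t}|\Phi(\mathbf t)(s)|\le K^Nh^{\operatorname{ord}(\mathbf t)}.
$$

*Proof.* Let $\mathcal S$ be the set of continuous paths $g$ with $|g(s)|\le\rho(s)$ on $[t_0,t]$. The paths $h^{-\gamma}I^0_0$ and $h^{-\delta}I^0_2$ lie in $\mathcal S$ by the definition of $\rho$. For $j\in\{1,1^*\}$, $0\le n<N$ and $g_1,\dots,g_n\in\mathcal S$, it follows from (4) and (11) that

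$$
\Big|\frac1{Kh}I^n_j[g_1,\dots,g_n](s)\Big|\le\frac1{Kh}\int_{t_0}^t\rho(u)^{n+1}\,du\le1\le\rho(s).\tag{12}
$$

Divide the map at each node of $\mathbf t$ by $h^\gamma$ if the node has type $0$, by $h^\delta$ if it has type $2$, and by $Kh$ otherwise. With these normalized maps, the recursion (8) never leaves $\mathcal S$. The root has type $1$ or $1^*$, so (12) bounds its value by $1$. By (L), $\Phi(\mathbf t)$ is this value times the product of the divisors, and that product is at most $K^Nh^{\operatorname{ord}(\mathbf t)}$. ∎

The only probabilistic input is the next lemma. It involves neither trees nor iterated integrals, and it is proved in Section 6.3.

**Lemma 3.** *For every $q\in[1,\infty)$, there is a constant $C$ such that, for all $0\le t_0\le s\le T$,*

$$
|U_s|_{L^q}\le C,\qquad |I^0_0(s)|_{L^q}\le C(s-t_0)^\gamma,\qquad |I^0_2(s)|_{L^q}\le C(s-t_0)^\delta.
$$

*Proof of Theorem 1.* Lemma 1 gives (9). It also shows that $\Delta U-\Psi(\mathbf w)$ is the sum of $\Phi(\mathbf t)$ over the active trees of $\mathbf w$. Let $m$ be the number of these trees. Each of them satisfies $0\le\operatorname{ord}(\mathbf t)-\operatorname{ord}(\mathbf w)\le N$, so Lemma 2 gives the pathwise bound

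$$
\max_{t_0\le s\le t}|\Delta U_s-\Psi(\mathbf w)(s)|\le m(1+T)^NK^Nh^{\operatorname{ord}(\mathbf w)}.\tag{13}
$$

Let $q:=N^2p$. Since $s-t_0\le h$, Lemma 3 yields $|\rho(s)|_{L^q}\le M(1+2C)+2C$ on $[t_0,t]$. By Jensen's inequality and Tonelli's theorem,

$$
\mathbb E K^{Np}\le\frac1h\int_{t_0}^t\mathbb E\rho(s)^q\,ds\le\big(M(1+2C)+2C\big)^q.
$$

The right-hand side is independent of $t_0$ and $t$. Taking $L^p$-norms in (13) proves (10). ∎

### 6.3. Properties of the stochastic convolution and of the solution

We prove Lemma 3, and obtain the versions of $O$ and $U$ used in Section 2 along the way. Two textbook facts are needed; see [6, Chapters 3 and 4].

- If $\phi$ is deterministic and $\int_a^b|\phi(u)|_{\mathrm{HS}}^2\,du<\infty$, then $\int_a^b\phi\,dW$ is centered Gaussian, and its second moment equals this integral.
- An $H$-valued process with $\mathbb E|X_t-X_s|^q\le C|t-s|^{1+\varepsilon}$ for some $q,\varepsilon>0$ has a continuous version (Kolmogorov's criterion).

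It suffices to consider $q\ge2$. The constant $C$ may change from line to line, but it never depends on $t_0$ or $s$.

*The semigroup.* For $s\in(0,T]$,

$$
|\Lambda^\gamma e^{As}|\le Cs^{-\gamma},\qquad |(e^{As}-\mathrm{Id})\Lambda^{-\gamma}|\le Cs^\gamma.\tag{14}
$$

These operators are diagonal. The first bound follows from $x^\gamma e^{-x}\le1$ with $x=(\kappa+\lambda_i)s$. The second follows from

$$
|e^{-\lambda_is}-1|\le e^{\kappa T}\min(1,|\lambda_i|s)\le e^{\kappa T}(|\lambda_i|s)^\gamma,\qquad |\lambda_i|\le(1+\kappa/\mu)(\kappa+\lambda_i).
$$

*The stochastic convolution.* Let $\Gamma$ be a centered Gaussian vector in $H$ with $\sigma^2:=\mathbb E|\Gamma|^2$. Its nonzero coordinates have the form $\sigma\sqrt{\theta_i}\,\xi_i$, where $\sum_i\theta_i=1$ and the $\xi_i$ are standard normal, not necessarily independent. Convexity gives $|\Gamma|^q\le\sigma^q\sum_i\theta_i|\xi_i|^q$, and hence $|\Gamma|_{L^q}\le C\sigma$.

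Apply this to $\Lambda^\gamma O_s=\int_0^s\Lambda^\gamma e^{A(s-u)}B\,dW_u$ and to $I^0_2(s)$. Assumption 3 yields

$$
|\Lambda^\gamma O_s|_{L^q}\le C,\qquad |I^0_2(s)|_{L^q}\le C(s-t_0)^\delta.\tag{15}
$$

If $s-t_0>1$, the second bound uses $\int_0^T|e^{Au}B|_{\mathrm{HS}}^2\,du<\infty$, which holds because $\Lambda^{-\gamma}$ is bounded. Since

$$
O_s-O_{t_0}=(e^{A(s-t_0)}-\mathrm{Id})O_{t_0}+I^0_2(s),
$$

(14) and (15) give $|O_s-O_{t_0}|_{L^q}\le C(s-t_0)^{\min(\gamma,\delta)}$ for every $q$. So $O$ has a continuous version.

*The solution.* The process $Y_s:=e^{As}u_0+O_s$ is continuous and adapted. By Assumption 4 and (15), both $|\Lambda^\gamma Y_s|_{L^q}$ and $|Y_s|_{L^q}$ are bounded on $[0,T]$. As $F$ is Lipschitz continuous, Picard iteration along each path converges uniformly to the unique continuous solution $U$ of (2). The iterates are adapted, and hence so is $U$.

The difference $Z_s:=U_s-Y_s=\int_0^se^{A(s-u)}F(U_u)\,du$ satisfies

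$$
|Z_s|\le C\int_0^s\big(1+|Y_u|+|Z_u|\big)\,du.
$$

Gronwall's inequality gives $|Z_s|\le C\int_0^T(1+|Y_u|)\,du$ along each path. By Jensen's inequality, $|U_s|_{L^q}\le C$.

Next, $\Lambda^\gamma$ is closed, so (14) shows that $Z_s\in D(\Lambda^\gamma)$ and

$$
|\Lambda^\gamma Z_s|\le C\int_0^s(s-u)^{-\gamma}(1+|U_u|)\,du.
$$

The measure $(s-u)^{-\gamma}\,du$ has mass at most $T^{1-\gamma}/(1-\gamma)$. Jensen's inequality therefore gives $|\Lambda^\gamma Z_s|_{L^q}\le C$, and so $|\Lambda^\gamma U_s|_{L^q}\le C$. Finally, by (14),

$$
|I^0_0(s)|_{L^q}\le|(e^{A(s-t_0)}-\mathrm{Id})\Lambda^{-\gamma}|\;|\Lambda^\gamma U_{t_0}|_{L^q}\le C(s-t_0)^\gamma.
$$

This completes the proof of Lemma 3. ∎

## References

[1] Agabiti, L., Bonicelli, A. and Zambotti, L. (2026). Remainders of generalised Taylor expansions and a priori bounds for rough differential equations. arXiv:2607.18635.

[2] Arara, A. A., Debrabant, K. and Kværnø, A. (2018). Stochastic B-series and order conditions for exponential integrators. arXiv:1801.02051.

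[3] Butcher, J. C. (1987). *The Numerical Analysis of Ordinary Differential Equations*. Wiley, Chichester.

[4] Cuchiero, C., Hager, P. P., Pachschwöll, J. and Pelizzari, L. (2026). Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047.

[5] Da Prato, G., Jentzen, A. and Röckner, M. (2010). A mild Itô formula for SPDEs. arXiv:1009.3526.

[6] Da Prato, G. and Zabczyk, J. (1992). *Stochastic Equations in Infinite Dimensions*. Cambridge Univ. Press, Cambridge.

[7] Harrivel, D. (2006). Butcher series and control theory. arXiv:math/0603133.

[8] Jentzen, A. (2009). Taylor expansions of solutions of stochastic partial differential equations. arXiv:0904.2232.

[9] Jentzen, A. and Kloeden, P. E. (2009). Pathwise Taylor schemes for random ordinary differential equations. *BIT* **49** 113–140.

[10] Jentzen, A. and Kloeden, P. (2010). Taylor expansions of solutions of stochastic partial differential equations with additive noise. *Ann. Probab.* **38** 532–569. arXiv:1010.0161.

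[11] Jentzen, A. and Kloeden, P. E. (2011). *Taylor Approximations for Stochastic Partial Differential Equations*. SIAM, Philadelphia.

[12] Kloeden, P. E. and Platen, E. (1992). *Numerical Solution of Stochastic Differential Equations*. Springer, Berlin.

[13] Rößler, A. (2004). Stochastic Taylor expansions for the expectation of functionals of diffusion processes. *Stoch. Anal. Appl.* **22** 1553–1576.
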